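\documentclass[11pt]{article}
\usepackage{mathtools,amsthm,amssymb,stmaryrd}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\tilde r}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\allowdisplaybreaks

\begin{document}
\title{Well-posedness for stochastic nonlinear diffusion equations with discontinuous and random obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
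We study the obstacle problem for degenerate diffusion equations with nonlinear conservative noise, in the entropy formulation of Du and Liu. We prove existence, uniqueness and $L_1$-stability for a class of obstacles that may be random, change sign, and jump in space and time. Above an arbitrary bounded predictable obstacle we construct the least supersolution. As an application, weak variational solutions of the obstacle problem for the porous medium equation with $m>1$ are unique for every continuous nonnegative obstacle.
\end{abstract}

\section{Introduction}

This paper concerns random fields $u$ on $Q_T=[0,T)\times\T$ that stay above an obstacle $\psi$ and solve
\begin{equation}\label{eq:main}
\partial_tu=\Delta\Phi(u)+f(t,x,u)+\nabla\cdot\sigma^k(x,u)\circ\dot W^k_t+\nu .
\end{equation}
The model nonlinearity is $\Phi(r)=|r|^{m-1}r$ with $m>1$, and the $W^k$ are independent Wiener processes. The unknown nonnegative measure $\nu$ should act only where $u=\psi$. Our aim is to prove well-posedness without assuming that $\psi$ is continuous.

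Reflected SPDEs go back to Haussmann and Pardoux \cite{HP} and Nualart and Pardoux \cite{NP}. For nondegenerate equations the contact condition can be stated through quasi-continuous versions \cite{DMZ}. For stochastic porous medium equations, Liu and Tang \cite{LT} treated obstacles of a special structure. Du and Liu \cite{DL} then encoded the contact condition by writing $\eta'(\psi)\nu$ in place of $\eta'(u)\nu$ in the entropy inequalities of Dareiotis and Gess \cite{DG}. For deterministic obstacles they proved existence when $\psi$ is H\"older continuous in $x$, and uniqueness when $\psi$ is $C^2$ in $x$.

Two recent papers are closest to ours. Liu and Zhang \cite{LZ} prove well-posedness for generalized Dean--Kawasaki equations, with nonnegative solutions and a continuous nonnegative obstacle; see \cite{LZ2} for first-order equations. Liu \cite{Liu} proves uniqueness, and minimality among entropy supersolutions, for deterministic doubly nonlinear equations with a continuous time-independent obstacle. Both uniqueness proofs use the continuity of $\psi$ to remove the reflection term.

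For the deterministic porous medium equation, B\"ogelein, Lukkari and Scheven \cite{BLS} constructed weak variational solutions and left their uniqueness open. Partial results for $m>1$ are due to Avelin and Lukkari \cite{AvL}. For $m<1$, Moring and Scheven \cite{MS} identified these solutions with least supersolutions when the obstacle is regular enough. Least supersolutions above semicontinuous obstacles were constructed in \cite{KLS}.

Under the hypotheses of \cite{DL} on $\Phi$ and $\sigma$ we prove the following.
\begin{itemize}
\item Above every bounded predictable obstacle there is a least supersolution. It is an entropy solution if $\psi$ is upper semicontinuous (Theorem \ref{thm:ex}).
\item Entropy solutions are unique and $L_1$-stable under a pointwise, one-sided condition on $\psi$ along cones (Theorem \ref{thm:un}). The condition admits the indicator of a ball carried by a Brownian motion. For the model $\Phi$ it admits all continuous nonnegative obstacles, and all continuous obstacles that are $C^2$ in $x$, or merely Lipschitz in $x$ if $m>2$.
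\item Weak variational solutions of the porous medium equation are entropy solutions whenever $\psi$ is continuous. They are therefore unique if also $\psi\ge0$, on the torus and on bounded domains (Theorem \ref{thm:pme}).
\end{itemize}
One case of continuous obstacles stays open: a rough spatial peak of $\psi$ at exactly a level where the equation degenerates. There we obtain uniqueness only for generic vertical translates of $\psi$ (Corollary \ref{cor:gen}). In particular, we do not prove uniqueness for every sign-changing H\"older obstacle. Nor do we treat the fast diffusion and square-root noise allowed in \cite{LZ}.

The difficulty is a conflict of scales. Doubling of variables uses a scale $\varsigma$ in space and a scale $\delta$ in the values of $u$. At a degenerate level, the noise requires $\varsigma^2\ll\delta\lesssim\varsigma$. The reflection term requires $\delta$ to exceed the drop of $\psi$ over a distance $\varsigma$. We resolve this with two devices. First, $\delta$ depends on the level. We smooth $(r-\tr)^+$ by $\delta(\tr)\eta((r-\tr)/\delta(\tr))$, whose Hessian has rank one up to a multiple of $\delta''$. Second, the spatial mollifier points in a direction in which $\psi$ does not drop. This direction is selected by a random partition of unity fitted to $\nu$.

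The other tools are known. We use the kinetic formulation \cite{CP,DV} and the commutator argument of DiPerna and Lions \cite{DPL}. At nondegenerate levels we remove the spatial mollification first, as Fehrman and Gess do \cite{FG}. As in \cite{LZ}, the reflection measure is paired with one-sided time limits of the kinetic function. One-sided mollifiers are a familiar device at the boundary of a domain; see for example \cite{Liu}.

Section \ref{sec:main} states the results, and Section \ref{sec:stab} proves the basic $L_1$-estimate. Sections \ref{sec:app} and \ref{sec:ex} construct solutions by penalization. Section \ref{sec:pme} treats variational solutions, and the appendix derives the kinetic formulation.

\section{Entropy formulation and main results}\label{sec:main}

The filtered space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfies the usual conditions. Fix $m>1$ and $K,M\ge1$. Repeated indices are summed. We write $\bb g(x,r)=\int_0^rg(x,s)\dd s$ and
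\[
\fa=\sqrt{\Phi'},\quad A=\bb\fa,\quad \beta^k=\sigma^{ik}_{x_i},\quad a^{ij}=\tfrac12\sigma^{ik}_r\sigma^{jk}_r,\quad b^i=\tfrac12\sigma_r^{ik}\beta^k .
\]
The next two assumptions are in force throughout. The first is that of \cite{DL}, where, as in Section 7 of that paper, $\Phi$ need not be twice differentiable at the origin.

\begin{assumption}\label{as:phi}
The function $\Phi\in C^1(\R)\cap C^2(\R\setminus\{0\})$ is odd and strictly increasing, and $\fa$ is differentiable off the origin. Moreover
\[
\fa(0)\le K,\qquad |\fa'(r)|\le K|r|^{\frac{m-3}2},\qquad K\fa(r)\ge\one_{|r|\ge1}.
\]
The quantity $mK|A(r)-A(s)|$ is at least $|r-s|$ if $|r|\vee|s|\ge1$, and at least $|r-s|^{\frac{m+1}2}$ otherwise. Finally, $\sum_k\|\sigma^k\|^2_{C^3(\T\times\R)}\le K$.
\end{assumption}

\begin{assumption}\label{as:f}
The function $f(\omega,t,x,r)$ is predictable, bounded by $K$, and $K$-Lipschitz in $r$. The obstacle $\psi:\Omega\times\bar Q_T\to[-M,M]$ is predictable and defined at every point. Initial data belong to $L_{m+1}(\Omega,\mathcal F_0;L_{m+1}(\T))$ and are at least $\psi(0,\cdot)$ a.e.
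\end{assumption}

Let $\mathcal U$ be the set of predictable $u\in L_{m+1}(\Omega\times Q_T)$ with $A(u)\in L_2(\Omega\times(0,T);H^1(\T))$. Let $\mathcal E$ be the set of convex $\eta\in C^2(\R)$ with $\eta''$ compactly supported. A \emph{test function} is a product $\phi=\varphi\varrho$ of nonnegative $\varphi\in C_c^\infty([0,T))$ and $\varrho\in C^\infty(\T)$. Put
\begin{align*}
\mathcal A&=\bb{a^{ij}\eta'}\phi_{x_ix_j}+\big(\bb{(a^{ij}_{x_j}+b^i_r)\eta'}-2\eta'b^i\big)\phi_{x_i}
+\big(\bb{b^i_{rx_i}\eta'}-\eta'b^i_{x_i}+\tfrac12\eta''\beta^k\beta^k\big)\phi,\\
\mathcal B^k&=\big(\eta'\beta^k-\bb{\beta^k_r\eta'}\big)\phi-\bb{\sigma^{ik}_r\eta'}\phi_{x_i}.
\end{align*}
For $u\in\mathcal U$ and an initial datum $\xi$, define
\begin{align*}
\mathcal D_u(\eta,\phi)&=\int_{\T}\eta(\xi)\phi(0)\dd x+\int_0^T\!\!\int_{\T}\mathcal B^k(t,x,u)\dd x\dd W^k_t\\
&\quad+\int_{Q_T}\Big(\eta(u)\partial_t\phi+\bb{\Phi'\eta'}(u)\Delta\phi+\mathcal A(t,x,u)\\
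&\hspace{6em}+\eta'(u)f(t,x,u)\phi-\eta''(u)|\nabla A(u)|^2\phi\Big)\dd x\dd t .
\end{align*}

\begin{defn}\label{def:sol}
An \emph{entropy solution} is a pair $(u,\nu)$ with the following properties. The field $u$ belongs to $\mathcal U$ and $u\ge\psi$ a.e. The measure $\nu$ on $Q_T$ is nonnegative and adapted, and $\E\nu(Q_T)<\infty$. For each $\eta\in\mathcal E$ and each test function $\phi$, almost surely,
\begin{equation}\label{eq:ent}
\mathcal D_u(\eta,\phi)+\int_{Q_T}\eta'(\psi)\phi\dd\nu\ge0 .
\end{equation}
A \emph{supersolution} is a field $v\in\mathcal U$ with $v\ge\psi$ a.e.\ such that $\mathcal D_v(\eta,\phi)\ge0$ a.s., for each test function $\phi$ and each $\eta\in\mathcal E$ that vanishes near $+\infty$.
\end{defn}

The first notion is \cite[Definition 2.1]{DL}, except that $\nu$ is only required to be adapted. For continuous $\psi$ it is then predictable, by Remark \ref{rem:after}(c). Every entropy solution is a supersolution. Taking $\eta(r)=\pm r$ in \eqref{eq:ent} gives
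\begin{equation}\label{eq:nu}
\int\phi\dd\nu=-\mathcal D_u(\mathrm{id},\phi),
\end{equation}
so $u$ determines $\nu$.

Let $Z=\{0\}\cup\{\fa=0\}$; for the model nonlinearity $Z=\{0\}$. Put $\gamma=\max\{1,2/m\}$ if $m\ne2$, and fix any $\gamma\in(1,2)$ if $m=2$. Thus $1\le\gamma<2$.

\begin{assumption}\label{as:R}
Almost surely the following hold.
\begin{itemize}
\item[(R1)] For each $t\in(0,T)$, $\psi(s,\cdot)\to\psi(t,\cdot)$ in $L_1(\T)$ as $s\downarrow t$, or as $s\uparrow t$.
\item[(R2)] For each $(t,x)\in Q_T$ there is a nonempty open cone $\Gamma\subset\R^d$ such that, as $h\to0$ in $\Gamma$,
\[
\big(\psi(t,x)-\psi(t,x+h)\big)^+=\begin{cases}o(1)&\text{if }\psi(t,x)\notin Z,\\ O(|h|^\gamma)&\text{if }\psi(t,x)\in Z.\end{cases}
\]
\end{itemize}
No uniformity in $(\omega,t,x)$ is required.
\end{assumption}

\begin{thm}[existence]\label{thm:ex}
For every initial datum $\xi$ there is a supersolution $u=u^\xi$ with the following property. For every supersolution $v$ with initial datum $\tilde\xi$,
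\begin{equation}\label{eq:comp}
\E\|(u(t)-v(t))^+\|_{L_1(\T)}\le\mathrm e^{Kt}\,\E\|(\xi-\tilde\xi)^+\|_{L_1(\T)}\quad\text{for a.e. }t.
\end{equation}
In particular, $u^\xi$ is the least supersolution with datum $\xi$. If $\psi$ is a.s.\ upper semicontinuous on $\bar Q_T$, then $(u^\xi,\nu)$ is an entropy solution for some $\nu$.
\end{thm}

\begin{thm}[$L_1$-stability and uniqueness]\label{thm:un}
Under Assumption \ref{as:R}, every entropy solution $(u,\nu)$ with datum $\xi$ satisfies \eqref{eq:comp} for all supersolutions $v$. Hence there is at most one entropy solution, and it equals $u^\xi$. Entropy solutions with data $\xi$ and $\tilde\xi$ satisfy
\[
\E\|u(t)-\tilde u(t)\|_{L_1(\T)}\le\mathrm e^{Kt}\,\E\|\xi-\tilde\xi\|_{L_1(\T)}\quad\text{for a.e. }t.
\]
\end{thm}

\begin{cor}\label{cor:gen}
Let $\psi$ be a.s.\ continuous and fix $\xi$. For all but countably many $c>0$, the problem with obstacle $\psi-c$ has exactly one entropy solution.
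\end{cor}

Theorem \ref{thm:ex} and Corollary \ref{cor:gen} are proved in Section \ref{sec:ex}.

\begin{proof}[Proof of Theorem \ref{thm:un}]
Apply Proposition \ref{prop:kato} below with $\varrho=1$, $g=f(\cdot,u)$ and $\tilde g=f(\cdot,v)$. Gr\"onwall's inequality gives \eqref{eq:comp}. Exchanging two entropy solutions gives the stability estimate, and \eqref{eq:nu} gives uniqueness of $\nu$. Finally, $u\le u^\xi$ by \eqref{eq:comp}, and $u^\xi\le u$ by Theorem \ref{thm:ex}.
\end{proof}

\begin{rem}
Each of the following obstacles is upper semicontinuous and satisfies Assumption \ref{as:R}, so the problem is well posed.
\begin{itemize}
\item[(a)] $\psi=\one_{\{|x-Y_t|\le R_t\}}$, where $Y$ and $R>0$ are continuous adapted processes.
\item[(b)] $\psi=\one_{[t_1,t_2]\times\bar D}$, where $t_1<t_2$ and $D$ is a Lipschitz domain.
\item[(c)] If $Z=\{0\}$, any continuous $\psi$ that is nonnegative or has no zeros.
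\item[(d)] Any continuous $\psi$ that is Lipschitz in $x$ if $m>2$, or $C^{1,\gamma-1}$ in $x$ if $m\le2$. In the latter case take $\Gamma=\{h:\nabla\psi\cdot h>0\}$ where $\nabla\psi\ne0$. This class contains the obstacles of \cite[Theorem 2.5]{DL}.
\end{itemize}
\end{rem}

\begin{rem}
Neither (R1) nor (R2) can be dropped. Let $\sigma=0$. If $f=\xi=0$ and $\psi=\one_{\{t=T/2\}}$, then (R2) holds, and both $0$ and $\one_{\{t\ge T/2\}}$ are entropy solutions.

Next let $d=1$, $f=-2$, $\Phi(\xi(x))=1+(x-\frac12)^2$ on $[0,1]$, and $\psi=\xi(0)\one_{\{x=0\}}$. Then (R1) holds, and $(\xi,2\delta_0\otimes\mathrm dt)$ is a stationary entropy solution. It violates \eqref{eq:ent} for the obstacle $0$. The entropy solution for the obstacle $0$ is therefore a second entropy solution for $\psi$.
\end{rem}

\section{$L_1$-stability}\label{sec:stab}

We speak of a \emph{forcing} $g$ when $f(t,x,u)$ is replaced by a bounded predictable field $g$. Write $z=(x,r)\in\T\times\R$ and let $\langle\cdot,\cdot\rangle$ denote the integral pairing. Set
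\[
V^k=(\sigma^k_r,-\beta^k),\qquad L_k=V^k\cdot\nabla_z,\qquad\mathcal G=\Phi'(r)\Delta_x+\tfrac12L_kL_k .
\]
The vector fields $V^k$ are divergence free, and $\sum_k\|V^k\|_{C^2}^2<\infty$.

For bounded continuous $h$, the function $\bb{\fa h}\circ A^{-1}$ is $C^1$ and Lipschitz. Hence $\nabla\bb{\fa h}(u)=h(u)\nabla A(u)$ for $u\in\mathcal U$. By approximation with sums of products,
\begin{equation}\label{eq:ibp}
\langle\one_{r<u},\fa\nabla_xG\rangle=-\int_{\T}G(x,u)\nabla A(u)\dd x
\end{equation}
whenever $G$ and $\nabla_xG$ are continuous with compact support. By bounded convergence, $G$ may also be multiplied by any bounded Borel function of $r$.

\begin{lem}[kinetic formulation]\label{lem:kin}
Let $(u,\nu)$ be an entropy solution with forcing $g$, or let $u$ be a supersolution with forcing $g$ and put $\nu=0$. There exist
\begin{itemize}
\item an adapted Radon measure $q\ge\mathfrak p:=|\nabla A(u)|^2\delta_{u(t,x)}(\mathrm dr)\dd x\dd t$ on $Q_T\times\R$, which does not charge $\{r<-M\}$;
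\item an adapted weak-$*$ c\`adl\`ag process $\chi_t\in L_\infty(\T\times\R)$, with $\chi_t=\one_{r<u(t)}$ for a.e.\ $(\omega,t)$,
\end{itemize}
such that, with $\chi_{0-}=\one_{r<\xi}$, for $\zeta\in C_c^\infty(\T\times\R)$ and $t<T$,
\begin{equation}\label{eq:kin}
\begin{aligned}
\langle\chi_t,\zeta\rangle&=\langle\chi_{0-},\zeta\rangle+\int_0^t\langle\chi_s,\mathcal G\zeta\rangle\dd s-\int_0^t\langle\chi_s,L_k\zeta\rangle\dd W^k_s\\
&\quad+\int_0^t\!\!\int_{\T}g\,\zeta(x,u)\dd x\dd s+\int_{s\le t}\zeta(x,\psi)\dd\nu-\int_{s\le t}\partial_r\zeta\dd q .
\end{aligned}
\end{equation}
The measure $\E q$ is finite on compact sets. For an entropy solution, $\E\int\phi\dd q<\infty$ for every test function $\phi$.
\end{lem}

The lemma is proved in the appendix. We call a field \emph{elementary} if it is adapted and takes finitely many values in $C^\infty(\bar Q_T)$. Elementary fields form an algebra that generates the predictable $\sigma$-field of $\Omega\times Q_T$. They are therefore dense in $L_1$ of every finite measure on that $\sigma$-field.

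\begin{prop}\label{prop:kato}
Let Assumption \ref{as:R} hold. Let $(u,\nu)$ be an entropy solution with data $(\xi,g)$, and let $v$ be a supersolution with data $(\tilde\xi,\tilde g)$. For a.e.\ $t$ and all $0\le\varrho\in C^\infty(\T)$,
\begin{equation}\label{eq:kato}
\begin{aligned}
\E\int_{\T}\varrho\,(u-v)^+(t)\dd x&\le\E\int_{\T}\varrho\,(\xi-\tilde\xi)^+\dd x\\
&\quad+\E\int_0^t\!\!\int_{\T}\Big(\varrho\one_{u\ge v}(g-\tilde g)^++\int_v^{u\vee v}\mathcal G\varrho\dd r\Big)\dd x\dd s .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Let $(\chi,q,\mathfrak p)$ and $(\tilde\chi,\tilde q,\tilde{\mathfrak p})$ be given by Lemma \ref{lem:kin}. Fix $t$ such that a.s.\ $\chi_t=\one_{r<u(t)}$ and $\tilde\chi_t=\one_{r<v(t)}$, and such that $u(t),v(t)\in L_1(\Omega\times\T)$. Fix also $\iota>0$. In double integrals, $u$ and $g$ are evaluated at $x$, while $v$ and $\tilde g$ are evaluated at $y$.

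\medskip\noindent\emph{Step 1. The kernel.}
Choose smooth probability densities $\rho^1,\rho^2,\dots$, supported in the unit ball, such that every nonempty open cone contains the support of one of them. Put
\[
d^j_n(s,x)=\int\rho^j(h)\big(\psi(s,x)-\psi(s,x+h/n)\big)^+\dd h .
\]
The sets
\[
\mathcal S_j=\{\psi\notin Z,\ \lim_nd^j_n=0\}\cup\{\psi\in Z,\ \sup_nn^\gamma d^j_n<\infty\}
\]
are predictable. By (R2) they cover $Q_T$ almost surely.

There are finitely many elementary fields $\phi_j\ge0$ with $\sum_j\phi_j=1$, and a function $0\le\theta\in C_c^\infty(\R\setminus Z)$, such that
\begin{equation}\label{eq:select}
\E\int\Big(\sum_j\phi_j\one_{\mathcal S_j^c}+\one_{\{\psi\notin Z,\ \theta(\psi)=0\}}\Big)\dd\nu<\iota .
\end{equation}
Indeed, $\mathbb P(\mathrm d\omega)\nu(\mathrm dx\,\mathrm ds)$ is a finite measure, so finitely many $\mathcal S_j$ carry almost all of it. Take a predictable partition $\{\mathcal S_j'\}$ of $\Omega\times Q_T$ with $\mathcal S_j'\subset\mathcal S_j$ up to a set of small measure. Approximate $\one_{\mathcal S_j'}$ by elementary fields $\alpha_j$, and put $\phi_j=(\alpha_j^2+c)/\sum_i(\alpha_i^2+c)$ with $c>0$ small. Then choose $\theta$ positive on a large compact subset of $\R\setminus Z$.

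Write $E=\operatorname{supp}\theta$. Near $E$, the function $\fa$ is Lipschitz and bounded away from zero. Take $\lambda>0$ small, and then $\varsigma=1/n$ small depending on $\lambda$. Constants $C$ are independent of $\lambda$ and $\varsigma$, and constants $C_\lambda$ are independent of $\varsigma$. Set
\[
\epsilon=\varsigma^\gamma/\lambda,\qquad\delta=\delta(\tr)=\epsilon+\lambda\theta(\tr),\qquad\ell=\varsigma+\delta .
\]
Since $(\theta')^2\le2\|\theta''\|_\infty\theta$ and $\varsigma^2/\epsilon\to0$, we have
\begin{equation}\label{eq:small}
\ell+\frac{\ell^2}\delta+\frac{\ell|\delta'|}\delta+\frac{(\delta')^2}\delta+|\delta'|+|\delta''|\le C\lambda .
\end{equation}
For $\tr\notin E$ we have $\delta=\epsilon$, $\delta'=\delta''=0$ and $\ell\le C_\lambda\varsigma$.

Fix a smooth convex $\eta$ that vanishes on $(-\infty,0]$, with $\eta''\in C_c^\infty(0,1)$ and $\int\eta''=1$. Put $\tau=(r-\tr)/\delta(\tr)$ and $F(r,\tr)=\delta(\tr)\eta(\tau)$. Then $|F-(r-\tr)^+|\le\delta$, and the partial derivatives of $F$ are
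\begin{equation}\label{eq:F}
\begin{gathered}
F_1=\eta'(\tau),\qquad F_2=-F_1+(\eta-\tau\eta')\delta',\qquad F_{11}=\eta''(\tau)/\delta,\\
\kappa:=-F_{12}=(1+\tau\delta')F_{11},\qquad F_{22}=(1+\tau\delta')^2F_{11}+(\eta-\tau\eta')\delta''.
\end{gathered}
\end{equation}
Here $|\eta-\tau\eta'|\le1$, and $\kappa\ge0$ because $\lambda$ is small. With $\rho^j_\varsigma=\varsigma^{-d}\rho^j(\cdot/\varsigma)$ and $\tilde z=(y,\tr)$, define
\[
\Theta(s,x,y)=\varrho(x)\sum_j\phi_j(s,x)\rho^j_\varsigma(y-x),\qquad\Psi(s,z,\tilde z)=\Theta\,\kappa(r,\tr).
\]
Note that $\int\Theta\dd y=\varrho(x)$. Put $X_s(z,\tilde z)=\chi_s(z)(1-\tilde\chi_s(\tilde z))$. When $X=\one_{r<u(x)}\one_{\tr>v(y)}$, we have
\[
\langle X,\Psi\rangle=\iint\Theta F(u,v)\dd x\dd y .
\]

\medskip\noindent\emph{Step 2. The product formula.}
For $N>M$ let $c_N$ be a smooth cutoff that equals $1$ on $[-M-1,N]$ and is supported in $[-M-2,2N]$. Assume that on $[N,2N]$ it is nonincreasing, with $|c_N'|\le C/N$. Put $\Psi_N=c_N(r)\Psi$ and $\mathcal L_k=V^k(z)\cdot\nabla_z+V^k(\tilde z)\cdot\nabla_{\tilde z}$.

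Apply It\^o's product rule to \eqref{eq:kin} for $\chi$ and for $1-\tilde\chi$. Then approximate $\Psi_N$ by finite sums of products of functions of $z$ and of $\tilde z$, with adapted $C^1$ coefficients. This gives
\begin{equation}\label{eq:prod}
\begin{aligned}
&\langle X_t,\Psi_N(t)\rangle-\langle X_{0-},\Psi_N(0)\rangle\\
&\quad=\int_0^t\big\langle X,\big(\partial_s+\Phi'(r)\Delta_x+\Phi'(\tr)\Delta_y+\tfrac12\mathcal L_k\mathcal L_k\big)\Psi_N\big\rangle\dd s-\int_0^t\langle X,\mathcal L_k\Psi_N\rangle\dd W^k_s\\
&\qquad+\int_0^t\Big(\int g\,\zeta_s(x,u)\dd x-\int\tilde g\,\tilde\zeta_s(y,v)\dd y\Big)\dd s\\
&\qquad+\int_{s\le t}\zeta_s(x,\psi)\dd\nu-\int_{s\le t}\partial_r\zeta_s\dd q+\int_{s\le t}\partial_{\tr}\tilde\zeta_s\dd\tilde q,
\end{aligned}
\end{equation}
where
\[
\zeta_s(z)=\langle1-\tilde\chi_{s\pm},\Psi_N(s,z,\cdot)\rangle,\qquad\tilde\zeta_s(\tilde z)=\langle\chi_{s\mp},\Psi_N(s,\cdot,\tilde z)\rangle .
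\]
The sign may be chosen separately, and pathwise, at each of the countably many jump times. This is because the jump of a product $Y\tilde Y$ equals both $\tilde Y_+\Delta Y+Y_-\Delta\tilde Y$ and $\tilde Y_-\Delta Y+Y_+\Delta\tilde Y$. In $\zeta_s$ we take a side on which (R1) holds. At $s=0$ we take $\tilde\chi_{0-}$.

For a.e.\ $s$ the kinetic functions are indicators. Using $v\ge-M$, we then have, for all $r$ and all $\tr>-M-1$,
\[
\zeta_s=c_N(r)\int\Theta F_1(r,v)\dd y,\qquad\tilde\zeta_s=\int_N^{2N}c_N'(c)\int\Theta F_2(u\wedge c,\tr)\dd x\dd c .
\]
By \eqref{eq:F} and \eqref{eq:small},
\begin{align*}
\partial_r\zeta_s&\ge c_N(r)\int\Theta F_{11}(r,v)\dd y-C/N,\\
-\partial_{\tr}\tilde\zeta_s&\ge\int c_N(u)\,\Theta\,[(1+\tau\delta')^2F_{11}](u,\tr)\dd x-C\lambda\one_E(\tr).
\end{align*}
The weaker lower bounds $-C/N$ and $-C\lambda\one_E$ pass to weak-$*$ limits of indicators, so they hold at every $s$. We use the weaker bounds against $q-\mathfrak p$ and $\tilde q-\tilde{\mathfrak p}$, and the full bounds against $\mathfrak p$ and $\tilde{\mathfrak p}$. By Young's inequality, the last two terms of \eqref{eq:prod} have expectation at most
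\[
-2\,\E\int_0^t\!\!\iint c_N(u)\,\Theta\,\kappa(u,v)\,\nabla A(u)\cdot\nabla A(v)\dd x\dd y\dd s+C/N+C\lambda .
\]
Applying \eqref{eq:ibp} in both variables gives
\[
-\iint\Theta\,\kappa(u,v)\,\nabla A(u)\cdot\nabla A(v)\dd x\dd y=\langle X,\fa(r)\fa(\tr)\nabla_x\cdot\nabla_y\Psi\rangle .
\]

Next we bound the reflection term. The function $F_1$ is nonincreasing in its second argument, and $v(s')\ge\psi(s')$ for a.e.\ $s'$. Let $s'\to s$ from the chosen side and use (R1); at $s=0$ use $\tilde\xi\ge\psi(0)$. At every $(s,x)$ we obtain
\begin{equation}\label{eq:b}
\zeta_s(x,\psi(s,x))\le\mathfrak b(s,x):=\int\Theta(s,x,y)F_1(\psi(s,x),\psi(s,y))\dd y .
\end{equation}

Finally, $0\le F_1\le\one_{r>\tr}$ and $|F_1+F_2|\le C\lambda$. Take expectations in \eqref{eq:prod} and let $N\to\infty$. Dominated convergence applies because $X\Psi$ is supported in $\{v\le\tr\le r\le u\}$. We get
\begin{equation}\label{eq:pre}
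\begin{aligned}
\E\langle X_t,\Psi(t)\rangle&\le\E\langle X_{0-},\Psi(0)\rangle+\E\int_0^t\!\!\iint\Theta\one_{u>v}(g-\tilde g)^+\dd x\dd y\dd s\\
&\quad+\E\int\mathfrak b\dd\nu+\E\int_0^t\langle X,\mathcal H\rangle\dd s+C\lambda,
\end{aligned}
\end{equation}
where
\[
\mathcal H=\big(\partial_s+\Phi'(r)\Delta_x+\Phi'(\tr)\Delta_y+2\fa(r)\fa(\tr)\nabla_x\cdot\nabla_y+\tfrac12\mathcal L_k\mathcal L_k\big)\Psi .
\]

\medskip\noindent\emph{Step 3. The reflection term.}
We have $F_1\le1\wedge C(r-\tr)^+/\delta(\tr)$. On $\mathcal S_j\cap\{\psi\in Z\}$, the bound $\delta\ge\epsilon$ shows that
\[
\int\rho^j_\varsigma(y-x)F_1(\psi(s,x),\psi(s,y))\dd y\le C\lambda\sup_nn^\gamma d^j_n(s,x).
\]
If $\theta(r)>0$, then $F_1(r,\tr)\le C(r,\lambda)(r-\tr)^+$ for all $\tr$, uniformly in $\varsigma$. So on $\mathcal S_j\cap\{\theta(\psi)>0\}$ the same integral tends to $0$ with $\varsigma$. It is always at most $1$. Fatou's lemma and \eqref{eq:select} give
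\begin{equation}\label{eq:refl}
\limsup_{\lambda\to0}\ \limsup_{\varsigma\to0}\ \E\int\mathfrak b\dd\nu\le\iota\|\varrho\|_\infty .
\end{equation}

\medskip\noindent\emph{Step 4. Two rules for error terms.}
Put
\[
J=\varsigma^{-d}\one_{|x-y|\le\varsigma},\qquad\bar\Psi=J\delta^{-1}\one_{0\le r-\tr\le\delta},
\]
so that $\int\bar\Psi\dd r=J$. Call a term $Y$ \emph{negligible} if $\limsup_{\varsigma\to0}\E\int_0^t|Y|\dd s\le C\lambda$. Call $w_\varsigma(\tr)\ge0$ a \emph{weight} if, for fixed $\lambda$, it is bounded in $L_1(-1,1)$ and is at most $C_\lambda|\tr|^m$ for $|\tr|\ge1$. Let $G(s,z,\tilde z)$ be supported in the support of $\bar\Psi$, and let $w_\varsigma$ be a weight. We claim:
\begin{itemize}
\item[(A)] $\langle X,\partial_{y_i}G\rangle$ is negligible if $|G|\le C\lambda\bar\Psi$ for $\tr\in E$ and $|\partial_{y_i}G|\le w_\varsigma\bar\Psi$ for $\tr\notin E$.
\item[(B)] $\langle X,\partial_{x_i}\partial_{y_j}G\rangle$ is negligible if $|G|\le C\lambda J$ for $\tr\in E$ and $|\partial_{x_i}\partial_{y_j}G|\le w_\varsigma\bar\Psi$ for $\tr\notin E$.
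\end{itemize}
On $\{\tr\in E\}$ both $\fa(r)$ and $\fa(\tr)$ are bounded below. By \eqref{eq:ibp}, this region contributes at most $C\lambda\|\nabla A(v)\|_{L_1}$ in case (A), and at most $C\lambda\|\nabla A(u)\|_{L_2}\|\nabla A(v)\|_{L_2}$ in case (B).

On $\{\tr\notin E\}$ we use that the kernel has integral zero in $y$. We may thus replace $\one_{\tr>v(y)}$ by $\one_{\tr>v(y)}-\one_{\tr>v(x)}$. The contribution of this region is at most
\[
C\sup_{|h|\le\varsigma}\int w_\varsigma(\tr)\,\big\|\one_{v(\cdot+h)<\tr}-\one_{v<\tr}\big\|_{L_1(\Omega\times Q_T)}\dd\tr .
\]
The part $|\tr|\ge1$ tends to zero by continuity of translations of $|v|^mv\in L_1$. The family $\{\one_{v<\tr}\}_{\tr\in\R}$ is monotone and bounded, hence totally bounded in $L_1(\Omega\times Q_T)$. So the norm above tends to zero uniformly in $\tr$, which handles $|\tr|\le1$. This proves (A) and (B).

\medskip\noindent\emph{Step 5. Decomposition of $\mathcal H$.}
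Write $\nabla,\partial_p$ for derivatives in $z$, and $\tilde\nabla,\tilde\partial_l$ for derivatives in $\tilde z$. Put $S=\nabla+\tilde\nabla=(S_x,S_r)$. Suppress $k$ and set $V=V(z)$, $\tilde V=V(\tilde z)$ and $D=V-\tilde V$. Since $V$ is divergence free,
\[
\mathcal LG=V\cdot SG-\tilde\nabla\cdot(DG)=\tilde V\cdot SG+\nabla\cdot(DG),
\]
and, for vector-valued $G$,
\[
\mathcal L(\tilde\nabla\cdot G)=\tilde\nabla\cdot\big(\mathcal LG-(G\cdot\tilde\nabla)\tilde V\big).
\]
Combining these identities and summing over $k$ gives
\[
\mathcal L_k\mathcal L_k\Psi=\sum_k(V\cdot S)^2\Psi-\tilde\nabla\cdot R-\partial_p\tilde\partial_lP^{pl},
\]
where
\[
R=\sum_k\Big(D\,(V\cdot S\Psi)+(\tilde V\cdot S)(D\Psi)-\Psi\,(D\cdot\tilde\nabla)\tilde V\Big),\qquad P^{pl}=\sum_kD^pD^l\Psi .
\]
Rewriting the diffusion terms with $S_x$ as well, we obtain
\begin{equation}\label{eq:H}
\begin{aligned}
\mathcal H&=\mathcal N\kappa+\mathcal N_1S_r\kappa+\mathcal N_2S_r^2\kappa-\tfrac12\tilde\nabla\cdot R-\tfrac12\partial_p\tilde\partial_lP^{pl}\\
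&\quad+\nabla_y\cdot\big[(\Phi'(\tr)-\Phi'(r))S_x\Psi\big]-\nabla_x\cdot\nabla_y\big[(\fa(r)-\fa(\tr))^2\Psi\big].
\end{aligned}
\end{equation}
Here
\[
\mathcal N=\sum_j\rho^j_\varsigma(y-x)\,(\partial_s+\mathcal G)(\varrho\phi_j)(s,z).
\]
The coefficients $\mathcal N_1$ and $\mathcal N_2$ do not depend on $\tr$ and are bounded by $CJ$. We treat the terms of \eqref{eq:H} in order.

\emph{The term $\mathcal N\kappa$.} We have $\int_{\tr>v(y)}\kappa\dd\tr=F_1(r,v(y))$. This differs from $\one_{r>v(x)}$ only if $r$ lies between $v(x)$ and $v(y)$, or within $C\lambda$ of $v(y)$. Also $|\mathcal N|\le CJ(1+|r|)^{m-1}$, and $\int\mathcal N\dd y=\mathcal G\varrho$ because $\sum_j\phi_j=1$. By continuity of translations,
\[
\langle X,\mathcal N\kappa\rangle-\int_{\T}\int_v^{u\vee v}\mathcal G\varrho\dd r\dd x\quad\text{is negligible.}
\]

\emph{The terms $\mathcal N_iS_r^i\kappa$.} We have $\int_{\tr>v}S_r^i\kappa\dd\tr=(S_r^iF_1)(r,v)$ and $S_rF_1=-\tau\eta''(\tau)\delta'/\delta$. For $i=1,2$, it follows that
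\[
\int|S_r^iF_1|\dd r\le C\big(|\delta'|+|\delta''|+(\delta')^2/\delta\big)\le C\lambda .
\]
So these terms are negligible.

\emph{The terms with $R$ and $P$.} On the support of $\bar\Psi$ we have $\sum_k(|D|^2+|SD|^2)\le C\ell^2$ and $|S\Psi|\le C(1+|\delta'|/\delta)\bar\Psi$. By \eqref{eq:small},
\[
|R|\le C\lambda\bar\Psi,\qquad|P|\le C\lambda J .
\]
For $\tr\notin E$ we have, in addition,
\[
|\nabla_yR|+|\nabla_x\nabla_yP|\le C_\lambda\bar\Psi,\qquad|\nabla_xP|+|\nabla_yP|\le C_\lambda\varsigma\bar\Psi .
\]
Rules (A) and (B) dispose of the components that have only spatial derivatives. In the other components we integrate the $r$- and $\tr$-derivatives against $X$, which sets $r=u(x)$ or $\tr=v(y)$. The components $\partial_{\tr}R$ and $\partial_r\partial_{\tr}P$ are then bounded by $C\lambda$. The mixed components become
\[
\iint\!\int_{\tr>v(y)}\partial_{y_i}P(x,u(x),y,\tr)\dd\tr\dd x\dd y,\qquad
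-\iint\!\int_{r<u(x)}\partial_{x_i}P(x,r,y,v(y))\dd r\dd x\dd y .
\]
Where the last argument of $P$ is outside $E$, they contribute at most $C_\lambda\varsigma$. Where it is in $E$, \eqref{eq:ibp} bounds them by $C\lambda(\|\nabla A(u)\|_{L_1}+\|\nabla A(v)\|_{L_1})$. So all these terms are negligible.

\emph{The last two terms.} For $\tr\in E$, the increments of $\fa$ and $\Phi'$ on the support of $\bar\Psi$ are at most $C\delta$. This gives the bounds on $E$ required in (A) and (B). For $\tr\notin E$, Assumption \ref{as:phi} gives $|\fa(r)-\fa(\tr)|\le C\epsilon(|\tr|+\epsilon)^{(m-3)/2}$. We may therefore use the functions
\[
C\,\frac\epsilon\varsigma\,(|\tr|+\epsilon)^{\frac{m-3}2}(1+|\tr|)^{\frac{m-1}2}\quad\text{in (A)},\qquad
C\,\frac{\epsilon^2}{\varsigma^2}\,(|\tr|+\epsilon)^{m-3}\quad\text{in (B)}.
\]
The first is a weight, because $\epsilon\le\varsigma/\lambda$ and $m>1$. The integral of the second over $(-1,1)$ is at most $C\varsigma^{-2}\epsilon^{m\wedge2}$, with an extra factor $|\log\epsilon|$ if $m=2$. This is bounded by the choice of $\gamma$, so the second is a weight too. Both terms are negligible.

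\medskip\noindent\emph{Step 6. Conclusion.}
Let $\varsigma\to0$ and then $\lambda\to0$ in \eqref{eq:pre}. By continuity of translations, the two boundary terms converge to those of \eqref{eq:kato}. For the forcing term use
\[
\one_{u(x)>v(y)}\le\one_{u(x)\ge v(x)}+\one_{v(y)<u(x)<v(x)},
\]
where the last indicator tends to zero in measure as $y-x\to0$. Together with \eqref{eq:refl} and Step 5, this proves \eqref{eq:kato} up to the error $\iota\|\varrho\|_\infty$. Since $\iota$ is arbitrary, the proof is complete.
\end{proof}

\begin{rem}\label{rem:after}
(a) Condition (R2) was used only to obtain \eqref{eq:refl}. Suppose instead that $\psi$ is continuous, $v\ge\psi+c$ and $\tilde\xi\ge\psi(0)+c$, for a constant $c>0$. Then \eqref{eq:b} holds with $\psi(s,y)+c$ in place of $\psi(s,y)$. Its right-hand side vanishes for small $\varsigma$, whatever $\phi_j$ and $\theta$ are. So \eqref{eq:kato} holds without (R2).

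(b) The proofs of Lemma \ref{lem:kin} and Proposition \ref{prop:kato} are local. They use the data only on $[0,t']\times U$, where $t<t'<T$ and $U$ is any neighbourhood of $\operatorname{supp}\varrho$. It suffices to have the integrability conditions, Assumption \ref{as:R} and the entropy inequalities on that set.

(c) If $\psi$ is continuous, then $\nu$ has no atoms in time, and hence is predictable. To see this, fix $t$ and $c>0$. Take $\zeta$ that, on $\{r\ge-M\}$, is nonincreasing in $r$, equals $1$ for $r\le\psi(t,x)$ and vanishes for $r\ge\psi(t,x)+c$. By \eqref{eq:kin}, $\nu(\{t\}\times\T)\le\langle\chi_t-\chi_{t-},\zeta\rangle$. Both $\chi_t$ and $\chi_{t-}$ equal $1$ on $\{r<\psi(t,x)\}$, so the right-hand side is at most $c|\T|$.
\end{rem}

\section{Approximation and the penalization scheme}\label{sec:app}

Fix $\xi$. A \emph{$\psi$-pair} is a pair $(u,\nu)$ with all the properties of an entropy solution, except possibly $u\ge\psi$. Since $\eta'$ is nondecreasing, a $\psi$-pair is also a $\psi'$-pair for every $\psi'\ge\psi$. In particular, it is an $M$-pair.

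\begin{lem}\label{lem:apriori}
Every $M$-pair with forcing $|g|\le K'$ satisfies
\[
\operatorname*{ess\,sup}_{t}\E\|u(t)\|_{L_{m+1}}^{m+1}+\E\int_{Q_T}(1+|u|)^{m-1}|\nabla A(u)|^2+\E\nu(Q_T)\le C\big(1+\E\|\xi\|^{m+1}_{L_{m+1}}\big),
\]
where $C$ depends only on $d,m,K,K',M,T$.
\end{lem}

\begin{proof}
Let $\bar\eta(r)=(1+(r-M-1)^2)^{(m+1)/2}$. Then $\bar\eta'(M)\le-1$ and $\bar\eta''\ge c(1+|r|)^{m-1}$. Choose $\eta_n\in\mathcal E$ equal to $\bar\eta$ on $[-n,n]$, $n>M+1$, with $\eta_n''\uparrow\bar\eta''$. Use $\eta_n$ in \eqref{eq:ent} with $\phi=\varphi(t)$. The stochastic integral has mean zero, and $|\mathcal A|+|\eta_n'g|\varphi\le C\bar\eta\varphi$.

Let $n\to\infty$ and then $\varphi\to\one_{[0,t]}$. The function $y(t)=\E\int\bar\eta(u(t))\dd x$ is integrable and satisfies, for a.e.\ $t$,
\[
y(t)+\E\nu([0,t]\times\T)+\E\int_0^t\!\!\int\bar\eta''(u)|\nabla A(u)|^2\le\E\int\bar\eta(\xi)+C\int_0^ty .
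\]
Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:closed}
Let $\psi$ be a.s.\ upper semicontinuous. Let $(u_n,\nu_n)$ be $\psi$-pairs with uniformly bounded forcings $g_n$. If $u_n\to u$ and $g_n\to g$ in $L_1(\Omega\times Q_T)$, then there is $\nu$ such that $(u,\nu)$ is a $\psi$-pair with forcing $g$.
\end{lem}

\begin{proof}
We may assume that $u_n\to u$ a.e. By Lemma \ref{lem:apriori}, $u\in\mathcal U$, $u_n\to u$ in $L_p$ for $p<m+1$, and $\sup_n\E\nu_n(Q_T)<\infty$.

We use Koml\'os' theorem \cite{Ko}: a bounded sequence in $L_1(\Omega)$ has a subsequence all of whose further subsequences converge a.s.\ in the Ces\`aro sense to one limit. Apply it diagonally to $\int h\dd\nu_n$, for $h$ in a countable dense subset of $C(\bar Q_T)$ containing $1$. Along a subsequence, the Ces\`aro means $\bar\nu_N$ then converge weakly on $\bar Q_T$, almost surely. Let $\nu$ be the limit restricted to $Q_T$. It is adapted, and $\E\nu(Q_T)<\infty$ by Fatou's lemma.

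Fix $\eta$ and $\phi$, and average \eqref{eq:ent} over $n\le N$. Apart from the dissipation, all terms of $\mathcal D_{u_n}$ converge in $L_1(\Omega)$. Their averages therefore converge a.s.\ along a subsequence. The dissipation equals $\int\phi\,|\nabla\bb{\fa\sqrt{\eta''}}(u_n)|^2$, which is pathwise lower semicontinuous. Finally, $\eta'(\psi)\phi$ is bounded and upper semicontinuous, so
\[
\limsup_N\int\eta'(\psi)\phi\dd\bar\nu_N\le\int\eta'(\psi)\phi\dd\nu .
\]
Thus \eqref{eq:ent} holds in the limit.
\end{proof}

We need one existence result, which is a special case of \cite[Theorem 2.4]{DL}:
\begin{quote}
(E) Under Assumption \ref{as:phi}, for the constant obstacle $-M$, a deterministic forcing $g\in C^\infty(\bar Q_T)$, and an initial datum $\xi\ge-M$, an entropy solution exists.
\end{quote}

\begin{lem}\label{lem:base}
Let $\hat f(\omega,t,x,r)$ be bounded, predictable, and uniformly Lipschitz in $r$. The problem with obstacle $-M$ and reaction term $\hat f$ has an entropy solution.
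\end{lem}

\begin{proof}
A constant obstacle satisfies Assumption \ref{as:R}. By Proposition \ref{prop:kato}, solutions with the same datum and forcings $g,\tilde g$ satisfy
\begin{equation}\label{eq:lip}
\E\|u(t)-\tilde u(t)\|_{L_1}\le\E\int_0^t\|g-\tilde g\|_{L_1}\dd s .
\end{equation}

First let $g$ be elementary, with values $g_i$ on events $\Omega_i$. Let $(u_i,\nu_i)$ be given by (E), and put $(u,\nu)=\sum_i\one_{\Omega_i}(u_i,\nu_i)$. We check adaptedness. Let $t_{ij}$ be the last time up to which $g_i$ and $g_j$ agree, with $t_{ij}=0$ if they differ at time $0$. By \eqref{eq:lip} and \eqref{eq:nu}, $(u_i,\nu_i)=(u_j,\nu_j)$ on $[0,t_{ij})$.

Let $s<s'$ be consecutive points of $\{0,T\}\cup\{t_{ij}\}$. Then $t_{ij}\ge s'$ defines an equivalence relation on the indices. Since $g$ is adapted, the union of the $\Omega_i$ over one class lies in $\mathcal F_{s+}=\mathcal F_s$. Hence $u$ has a predictable version and $\nu$ is adapted. By locality of the It\^o integral, \eqref{eq:ent} holds on each $\Omega_i$.

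A bounded predictable $g$ is an $L_1$-limit of uniformly bounded elementary fields. By \eqref{eq:lip} and Lemma \ref{lem:closed}, there is a solution with forcing $g$.

Finally, let $L>0$ be a Lipschitz constant of $\hat f$. Map a predictable $w\in L_1$ to the solution with forcing $\hat f(\cdot,w)$. By \eqref{eq:lip}, this map is a contraction for the norm $\E\int_0^T\mathrm e^{-2Lt}\|w(t)\|_{L_1}\dd t$. Its fixed point is the required solution.
\end{proof}

We penalize as in \cite{DL}, with a truncated penalty. Let $(u_n,\nu_n)$ be the entropy solution with obstacle $-M$ and reaction term
\[
f_n=f+\pi_n,\qquad\pi_n(t,x,r)=n\min\{1,(\psi(t,x)-r)^+\}.
\]

\section{Existence}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The penalty $\pi_n$ is nondecreasing in $n$ and nonincreasing in $r$. On $\{u_n\ge u_{n+1}\}$ we therefore have
\[
f_n(\cdot,u_n)-f_{n+1}(\cdot,u_{n+1})\le K(u_n-u_{n+1}).
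\]
Proposition \ref{prop:kato}, for the obstacle $-M$, and Gr\"onwall's inequality give $u_n\le u_{n+1}$.

Put $\hat\nu_n=\nu_n+\pi_n(\cdot,u_n)\dd x\dd t$. We have $\eta'(-M)\le\eta'(\psi)$, and $\eta'(u_n)\le\eta'(\psi)$ wherever $\pi_n(\cdot,u_n)>0$. Hence $(u_n,\hat\nu_n)$ is a $\psi$-pair with forcing $f(\cdot,u_n)$, which is bounded by $K$. Lemma \ref{lem:apriori} applies uniformly in $n$. It shows that $u_n$ increases to a limit $u$ in $L_1$, and that
\[
\E\int_{Q_T}\min\{1,(\psi-u_n)^+\}\le C/n .
\]
Therefore $u\ge\psi$ a.e.

By Lemma \ref{lem:closed} for the constant $M$, the field $u$ belongs to an $M$-pair with forcing $f(\cdot,u)$. So $u$ is a supersolution. If $\psi$ is upper semicontinuous, Lemma \ref{lem:closed} for $\psi$ itself gives an entropy solution $(u,\nu)$.

Now let $v$ be any supersolution. On $\{u_n\ge v\}$ we have $u_n\ge\psi$, so the penalty vanishes there. Proposition \ref{prop:kato}, again for the obstacle $-M$, and Gr\"onwall's inequality give \eqref{eq:comp} with $u_n$ in place of $u$. Let $n\to\infty$.
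\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
Let $u_c$ be the least supersolution for the obstacle $\psi-c$. By Theorem \ref{thm:ex} it is an entropy solution, and it is nonincreasing in $c$. Let $u$ be any entropy solution for $\psi-c$. Then $u_c\le u$. By Remark \ref{rem:after}(a) and Gr\"onwall's inequality, $u\le u_{c'}$ for all $0<c'<c$. So $u=u_c$ whenever the monotone function $c\mapsto\E\int_{Q_T}u_c$ is continuous at $c$.
\end{proof}

\section{The porous medium equation}\label{sec:pme}

In this section all data are deterministic, $\sigma=0$, $f=0$, $\Phi(r)=|r|^{m-1}r$ and $B=\bb\Phi$. The set $\mathcal O$ is either $\T$ or a bounded open subset of $\R^d$, which we regard as a subset of a large torus. Put $\mathcal O_T=[0,T)\times\mathcal O$. Let $\psi\in C(\overline{\mathcal O_T})$ and $\psi(0,\cdot)\le\xi\in L_{m+1}(\mathcal O)$. Define
\[
I(\eta,\phi)=-\int_{\mathcal O}\eta(\xi)\phi(0)\dd x+\int_{\mathcal O_T}\big(-\eta(u)\partial_t\phi+\nabla\Phi(u)\cdot\nabla(\eta'(u)\phi)\big)\dd x\dd t .
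\]

\begin{defn}\label{def:var}
A \emph{variational solution} is a function $u\in L_\infty(0,T;L_{m+1}(\mathcal O))$ with $\Phi(u)\in L_2(0,T;H^1(\mathcal O))$ and $u\ge\psi$ a.e., such that
\begin{equation}\label{eq:VI}
I(B,\phi)\le I(\mathrm{id},w\phi)
\end{equation}
for all $w\in C^\infty(\overline{\mathcal O_T})$ with $w\ge\Phi(\psi)$ and all test functions $\phi=\varphi\varrho$ of the following kind: $\varrho=1$ if $\mathcal O=\T$, and $\varrho\in C_c^\infty(\mathcal O)$ otherwise.
\end{defn}

Written out, \eqref{eq:VI} is the weak variational inequality of \cite{BLS}, restricted to smooth comparison maps $w=v^m$. For the torus compare \cite[Proposition 7.3]{DL}. The local weak solutions of \cite{BLS}, as recalled in \cite[Definition 3.1]{MS}, belong to $C([0,T];L_{m+1})$. They therefore satisfy Definition \ref{def:var} with $\xi=u(0)$.

\begin{thm}\label{thm:pme}
\begin{itemize}
\item[(i)] If $\mathcal O=\T$, then $u$ is a variational solution if and only if $(u,\nu)$ is an entropy solution for some $\nu$.
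\item[(ii)] Suppose that (R2) holds at every point of $\mathcal O_T$, as it does when $\psi\ge0$. Let $u$ and $v$ be variational solutions with data $\xi\le\tilde\xi$. If $\mathcal O\ne\T$, assume also that $(\Phi(u)-\Phi(v))^+\in L_2(0,T;H^1_0(\mathcal O))$. Then $u\le v$ a.e.
\end{itemize}
In particular, for a continuous nonnegative obstacle, the Cauchy--Dirichlet obstacle problem has at most one weak solution.
\end{thm}

In \cite{DL}, the passage from variational to entropy solutions is made for strong solutions and strictly positive obstacles. Our proof rests on two observations. The variational inequality is the entropy inequality for the single entropy $B$. The constraint $u\ge\psi$ forces the \emph{reverse} inequality for a large class of entropies.

\begin{proof}
Let $u$ be a variational solution.

\medskip\noindent\emph{Step 1. The measure.}
Take $w=c+n\zeta$ in \eqref{eq:VI}, with $c$ a large constant and $\zeta\ge0$ smooth, and let $n\to\infty$. This shows that $\zeta\mapsto I(\mathrm{id},\zeta)$ is a nonnegative Radon measure $\nu$ on $\mathcal O_T$. Letting $w\to\Phi(\psi)$ uniformly gives, for $\phi$ as in Definition \ref{def:var},
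\begin{equation}\label{eq:B}
I(B,\phi)\le\int\Phi(\psi)\phi\dd\nu .
\end{equation}

Let $\nu_0$ be the part of $\nu$ on $\{t=0\}$. By the definition of $\nu$ and the bound in $L_\infty(0,T;L_{m+1})$, we have $u(t)\rightharpoonup\xi+\nu_0$ in $L_{m+1}$ as $t\to0$ outside a null set. In particular $\nu_0$ is a function. Take $\varphi\to\one_{[0,t]}$ in \eqref{eq:B} and let $t\to0$. Weak lower semicontinuity gives
\[
\int\big(B(\xi+\nu_0)-B(\xi)\big)\varrho\le\int\Phi(\psi(0))\nu_0\varrho\le\int\Phi(\xi)\nu_0\varrho .
\]
Since $B$ is strictly convex, $\nu_0=0$.

We also record a consequence of mollification. Let $\zeta$ have compact support in $\mathcal O_T$, with $\zeta\in L_2(0,T;H^1)$ and $\partial_t\zeta\in L_{(m+1)/m}$. If $\zeta\ge c$ a.e.\ for some $c\in C_c(\mathcal O_T)$, then
\begin{equation}\label{eq:mol}
I(\mathrm{id},\zeta)\ge\int c\dd\nu .
\end{equation}

\medskip\noindent\emph{Step 2. The reverse inequality.}
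Let $\mathcal C$ be the class of $\eta$ with $\eta'=h\circ\Phi$, where $h$ is nondecreasing and Lipschitz. We claim that, for $\eta\in\mathcal C$ and $0\le\phi\in C_c^\infty(\mathcal O_T)$,
\begin{equation}\label{eq:rev}
\Lambda(\eta,\phi):=I(\eta,\phi)-\int\eta'(\psi)\phi\dd\nu\ge0 .
\end{equation}
We use the convexity argument of Alt and Luckhaus \cite{AL}. Extend $\eta'(u)\phi$ and $\eta'(\psi)\phi$ by zero to $t<0$. Let $\zeta_\tau$ and $c_\tau$ be their averages over $[t-\tau,t]$. Then $\zeta_\tau\ge c_\tau$, and $c_\tau$ is continuous. By \eqref{eq:mol} and $\nu_0=0$,
\[
\liminf_{\tau\to0}I(\mathrm{id},\zeta_\tau)\ge\int\eta'(\psi)\phi\dd\nu .
\]
On the other hand, $\zeta_\tau(0)=0$, and convexity gives
\[
-\int u\,\partial_t\zeta_\tau=\int\frac{u(t+\tau)-u(t)}\tau\,\eta'(u(t))\phi(t)\le\int\frac{\eta(u(t+\tau))-\eta(u(t))}\tau\,\phi(t).
\]
Since $u(t)\rightharpoonup\xi$, the upper limit of the right-hand side is at most $-\int\eta(u)\partial_t\phi-\int\eta(\xi)\phi(0)$. Also $\nabla\zeta_\tau\to\nabla(\eta'(u)\phi)$ in $L_2$. This proves \eqref{eq:rev}.

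\medskip\noindent\emph{Step 3. Equality.}
Given $\eta\in\mathcal C$ and $\phi$, choose $L$ with $LB-\eta\in\mathcal C$. Choose also $\bar\phi\ge\phi$ of the kind allowed in \eqref{eq:B}. The form $\Lambda$ is bilinear, so \eqref{eq:rev} and \eqref{eq:B} give
\[
0\le\Lambda(\eta,\phi)\le\Lambda(\eta,\bar\phi)\le L\,\Lambda(B,\bar\phi)\le0 .
\]
Thus $\Lambda=0$ on $\mathcal C$.

For $\eta\in\mathcal E$, define $\eta_n\in\mathcal C$ by $\eta_n''=\min\{\eta'',n\Phi'\}$, with the same value and slope at $0$ as $\eta$. Then $\eta_n'\to\eta'$ uniformly, and
\[
\nabla\Phi(u)\cdot\nabla\eta_n'(u)=\eta_n''(u)\,\one_{u\ne0}\,|\nabla\Phi(u)|^2/\Phi'(u)
\]
increases with $n$. Take first $\eta''=1$ on $[-1,1]$. The identity $\Lambda(\eta_n,\phi)=0$ and monotone convergence show that $\one_{u\ne0}\nabla\Phi(u)/\fa(u)$ is square integrable on compact subsets of $\mathcal O_T$. Approximating $A$ by $\bb{\fa\one_{|r|>1/n}}$ identifies this field with $\nabla A(u)$.

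Passing to the limit for general $\eta\in\mathcal E$ now gives \eqref{eq:ent}, with equality, for test functions supported in $\mathcal O_T$. On the torus, let $\phi=\varphi\uparrow\one_{[0,T)}$ and use $u\in L_\infty(0,T;L_{m+1})$. This gives $\nu(Q_T)<\infty$ and $\nabla A(u)\in L_2(Q_T)$. Hence $(u,\nu)$ is an entropy solution.

\medskip\noindent\emph{Step 4. Conclusion.}
Conversely, let $(u,\nu)$ be an entropy solution on $\T$. Lemma \ref{lem:apriori} and Poincar\'e's inequality give the regularity required in Definition \ref{def:var}. Approximating $B$ from $\mathcal E$ in \eqref{eq:ent} gives \eqref{eq:B}. By \eqref{eq:nu}, this implies \eqref{eq:VI}. This proves (i).

For (ii), put $G=(\Phi(u)-\Phi(v))^+$. By Step 3, Proposition \ref{prop:kato} and Remark \ref{rem:after}(b), for a.e.\ $t$ we have
\[
\int\varrho\,(u-v)^+(t)\dd x\le\int_0^t\!\!\int G\,\Delta\varrho\dd x\dd s\qquad\text{for all }0\le\varrho\in C_c^\infty(\mathcal O).
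\]
On the torus, take $\varrho=1$. Otherwise, the nonnegative function $\int_0^tG\dd s$ is subharmonic and belongs to $H^1_0(\mathcal O)$, so it vanishes. In both cases $u\le v$.
\end{proof}

\appendix
\section{Auxiliary lemma}

\begin{proof}[Proof of Lemma \ref{lem:kin}]
For $h\in C_c(\R)$ put $\eta_h(r)=\int(s-r)^+h(s)\dd s$. Then $\eta_h''=h$, and $\eta_h$ vanishes near $+\infty$. Consider
\[
(h,\varphi,\varrho)\longmapsto\mathcal D_u(\eta_h,\varphi\varrho)+\int\eta_h'(\psi)\varphi\varrho\dd\nu .
\]
This form is a.s.\ trilinear, a.s.\ nonnegative on nonnegative arguments, and continuous in probability.

Restrict it to countable $\mathbb Q$-linear spaces whose nonnegative elements are dense among the nonnegative admissible functions. Outside one null set, positivity extends it to a positive trilinear form on $C_c(\R)\times C_c([0,T))\times C(\T)$. Such a form is integration against a Radon measure $q_0\ge0$ on the product, by the bimeasure theorem \cite[Chapter 2, \S1]{BCR}. By continuity in probability, $q_0$ represents the form a.s.\ for each triple.

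Put $q=\mathfrak p+q_0$. From the formula for $\mathcal D_u$, this measure is adapted and $\E q$ is locally finite. If $\operatorname{supp}h\subset(-\infty,-M)$, every term of the form vanishes, because $u,\xi,\psi\ge-M$. So $q$ does not charge $\{r<-M\}$.

For an entropy solution, the left-hand side of \eqref{eq:ent} vanishes for affine $\eta$. We may then replace $\eta_h$ by the primitive with $\eta(0)=\eta'(0)=0$. For $0\le h\le1$ this gives
\[
\E\int h\phi\dd q\le C_\phi\,\E\Big(1+\|\xi\|_{L_2}^2+\|u\|^{m+1}_{L_{m+1}(Q_T)}+\nu(Q_T)\Big).
\]
Letting $h\uparrow1$ proves the last assertion of the lemma.

Now let $\zeta=\zeta_0(r)\varrho(x)$ with $\zeta_0\in C_c^\infty(\R)$. Take $h=\zeta_0'$, so that $\eta_h'=\zeta_0$. Differentiating the definitions of $\mathcal A$ and $\mathcal B^k$ gives
\[
\partial_r\mathcal A=\tfrac12\varphi L_kL_k\zeta,\qquad\partial_r\mathcal B^k=-\varphi L_k\zeta .
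\]
For a constant $c$ below the support of $\zeta_0$, integration by parts in $x$ gives $\int\mathcal A(t,x,c)\dd x=\int\mathcal B^k(t,x,c)\dd x=0$. Hence, with $\chi=\one_{r<u}$,
\[
\int\big(\bb{\Phi'\eta_h'}(u)\Delta\phi+\mathcal A(t,x,u)\big)\dd x=\varphi\langle\chi,\mathcal G\zeta\rangle,\qquad
\int\mathcal B^k(t,x,u)\dd x=-\varphi\langle\chi,L_k\zeta\rangle .
\]
Moreover, $\int\eta_h(u)\varrho\dd x$ differs from $\langle\chi,\zeta\rangle$ by a constant. The identity defining $q$ therefore says that, a.s., $\langle\one_{r<u(t)},\zeta\rangle$ equals the right-hand side of \eqref{eq:kin} for a.e.\ $t$.

That right-hand side is adapted and c\`adl\`ag in $t$. Apply this to a countable family of $\zeta$ with dense span. Since $\one_{r<u(t)}$ is bounded, it has weak-$*$ limits from both sides along a set of times of full measure. The right limits define $\chi_t$. Equation \eqref{eq:kin} extends to all $\zeta\in C_c^\infty(\T\times\R)$ by density of sums of products in $C^2$.
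\end{proof}

\end{document}
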